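\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dimz}{\underline{\dim}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Schofield sequences over arbitrary hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exceptional module $Z$ over a finite dimensional hereditary algebra is the middle term of $s(Z)-1$ Schofield sequences $0\to uX\to Z\to vY\to 0$, where $s(Z)$ is the size of its support. Sz\'ant\'o and Sz\"oll\H{o}si determined these sequences for Euclidean quivers. We determine them for every finite dimensional hereditary algebra, by a single numerical rule. Reduce a positive real root $z$ to a simple root by height decreasing simple reflections, in any order, and let $\beta_1,\dots,\beta_l$ be the inversions of the resulting word. Then $z$ is the dimension vector of an exceptional module if and only if $\eu{z}{\beta_t}\eu{\beta_t}{z}\le0$ for all $t$, and the cases of equality correspond bijectively and explicitly to its Schofield sequences. The dimension vectors in all these sequences can be computed in time polynomial in the binary length of $z$ and of the Euler form. The same method gives a non-recursive characterization of all Schur roots of an acyclic quiver, which can also be tested in polynomial time.
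\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite dimensional hereditary algebra over a field $k$, for instance the path algebra of an acyclic quiver. Modules are finite dimensional, and $uX$ is the direct sum of $u$ copies of $X$. An indecomposable module $Z$ with $\Ext^1(Z,Z)=0$ is \emph{exceptional}. We write $s(Z)$ for the number of nonzero coordinates of $\dimz Z$.

\begin{defn}
Let $X,Y,Z$ be exceptional, with $\Hom(X,Y)=\Hom(Y,X)=\Ext^1(X,Y)=0$. If there is an exact sequence $0\to uX\to Z\to vY\to0$ with $u,v\ge1$, we call it a \emph{Schofield sequence}, and we call $(Y,X)$ a \emph{Schofield pair} of $Z$.
\end{defn}

These sequences build every exceptional module from the simple ones, because of the following result.

\begin{thm}[Schofield, Ringel; see \cite{RingelExc,HuberyCluster}]
Up to isomorphism, an exceptional module $Z$ has exactly $s(Z)-1$ Schofield pairs.
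\end{thm}

Ringel pointed out the lack of a convenient way to find the pairs from $Z$ (see the introduction of \cite{SS}). Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS} solved this problem for Euclidean quivers. They proved that, for exceptional $X,Y,Z$ with $\dimz Z=u\,\dimz X+v\,\dimz Y$, the equation $\eu{\dimz X}{\dimz Y}=0$ characterizes Schofield sequences. For trees, they then tabulated the pairs in one orientation by computer and transported them with reflection functors. For wild algebras an indirect route is available. The pairs correspond to the summands of the Bongartz complement of $Z$ \cite{RingelExc,HuberyCluster}, and Hubery and Krause \cite[Section 6]{HK} compute the dimension vectors of these summands by repeated use of the Derksen--Weyman algorithm for the canonical decomposition \cite{DW}. This does not describe the answer, and we know of no bound for its running time that is polynomial in the length of the input.

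Here we solve the problem for every $\Lambda$. Consider a positive real root $z$ and the positive real roots $\beta\ne z$ made negative by the reflection $s_z$. They can be read off from any reduction of $z$ to a simple root, and the orientation plays no part in this. Theorem~\ref{thm:main} says that $z$ is the dimension vector of an exceptional module exactly when
\[
\eu z\beta\,\eu\beta z\le0\qquad\text{for all these }\beta,
\]
and that the cases of equality give precisely the Schofield pairs. It also extends the numerical criterion of \cite{SS} to all $\Lambda$, with the assumption that $X$ and $Y$ are exceptional weakened to the assumption that their dimension vectors are real roots. An example in the Appendix shows that the value of the Tits form alone does not suffice. Theorem~\ref{thm:time} says that the pairs can be found in time polynomial in the binary length of the input, uniformly in $\Lambda$.

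The sign condition also characterizes imaginary Schur roots of quivers, apart from multiples of isotropic roots (Theorem~\ref{thm:schur}). For comparison, Schofield's criterion \cite{Schofield} is recursive, and a numerical criterion conjectured by Kac was disproved by Le Bruyn \cite{LeBruyn}. For quivers with three vertices, see the description in \cite{DW}.

Several ingredients are borrowed. The passage through the projective objects of $Z^\perp$ goes back to Schofield and Ringel. The arguments with deformed preprojective algebras use Crawley-Boevey's methods \cite{CBKlein,CBMoment}, and unfolding to a quiver with automorphism is standard (see \cite{HuberyFold}). Proposition~\ref{prop:sign} is closely related to the theorem of Dana, Speyer and Thomas that the stability domains of shard modules are Reading's shards \cite[Theorem 5.7]{DST}. We prove the form we need directly.

\section{Roots and inversions}

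For the standard facts on root systems used below we refer to \cite[Chapters 3--6]{KacBook}.

Number the simple modules $S_1,\dots,S_n$ so that $\Ext^1(S_j,S_i)=0$ for $i\le j$. Put $e_i=\dimz S_i\in\Z^n$ and $d_i=\dim_k\End S_i$. Vectors are compared coordinatewise, and the \emph{height} of a vector is the sum of its coordinates. The \emph{Euler form} is given by
\[
\eu{\dimz M}{\dimz M'}=\dim_k\Hom(M,M')-\dim_k\Ext^1(M,M').
\]
Put $(x,y)=\eu xy+\eu yx$ and $d_x=\eu xx$. Since $\eu{e_i}{e_j}$ is divisible by $d_i$ and by $d_j$, the numbers $a_{ij}=(e_i,e_j)/d_i$ form a symmetrizable generalized Cartan matrix. For $d_x>0$ let
\[
s_x(v)=v-\frac{(v,x)}{d_x}\,x .
\]
The $s_i=s_{e_i}$ generate the Weyl group $W$. The set of \emph{real roots} is $\Phi=\bigcup_iWe_i$. Each real root $x$ is positive or negative. We write $|x|$ for the positive one of $\pm x$, and $\Phi^+$ for the set of positive real roots. For $C\subseteq\{1,\dots,n\}$, the real roots supported in $C$ form the root system $\Phi_C$ of $W_C=\langle s_i\mid i\in C\rangle$.

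Let $F$ be the set of nonzero $\alpha\in\mathbb N^n$ with connected support and with $(\alpha,e_i)\le0$ for all $i$. The elements of $WF$ are positive, and are the \emph{positive imaginary roots}. Any two of them satisfy $(\alpha,\alpha')\le0$, as one sees by moving $\alpha$ into $F$. Every root has connected support.

The lattice spanned by the $e_i/d_i$ is $W$-stable, so it contains $\beta/d_\beta$ for all $\beta\in\Phi$. Hence
\begin{equation}\label{eq:div}
d_\beta\text{ divides }\eu\beta v\text{ and }\eu v\beta\qquad(\beta\in\Phi,\ v\in\Z^n).
\end{equation}

The set of \emph{inversions} of a positive root $\alpha$ is
\[
N(\alpha)=\begin{cases}\{\beta\in\Phi^+\mid s_\alpha\beta<0\}&\text{if $\alpha$ is real,}\\
\{\beta\in\Phi^+\mid(\alpha,\beta)>0\}&\text{if $\alpha$ is imaginary.}\end{cases}
\]
For real $\alpha$, the map $\beta\mapsto\beta^*=-s_\alpha\beta$ is an involution of $N(\alpha)$. For $\beta\in N(\alpha)$ we have
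\begin{equation}\label{eq:star}
\beta+\beta^*=\frac{(\alpha,\beta)}{d_\alpha}\,\alpha,\qquad(\alpha,\beta)>0,\qquad
\eu\alpha{\beta^*}=\eu\beta\alpha,\qquad\eu{\beta^*}\alpha=\eu\alpha\beta .
\end{equation}
Whether $\alpha$ is real or imaginary, $N(\alpha)$ contains every $\beta\in\Phi^+$ with $\beta\le\alpha$ and $(\alpha,\beta)>0$.

\begin{lem}\label{lem:parabolic}
Let $\alpha$ be a positive root with $\supp\alpha\not\subseteq C$. Suppose $\alpha=w\alpha'$, where $w\in W_C$ and $(\alpha',e_i)\le0$ for all $i\in C$. Put $I=\{\beta\in\Phi_C^+\mid(\alpha,\beta)>0\}$. Then $\alpha'$ is positive, and $N(\alpha)$ is equal to $I\sqcup I^*\sqcup wN(\alpha')$ if $\alpha$ is real, and to $I\sqcup wN(\alpha')$ if $\alpha$ is imaginary.
\end{lem}

\begin{proof}
The group $W_C$ does not change coordinates outside $C$, so it preserves the sign of every root not supported in $C$. In particular $\alpha'>0$. We have $N(\alpha)\cap\Phi_C=I$ and $N(\alpha')\cap\Phi_C=\emptyset$; in the real case, look at a coordinate in $\supp\alpha\setminus C$. This settles the imaginary case.

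In the real case $I\cap I^*=\emptyset$ by \eqref{eq:star}. The remaining elements of $N(\alpha)$ are those for which neither $\beta$ nor $s_\alpha\beta$ lies in $\Phi_C$. All elements of $N(\alpha')$ have the corresponding property. As $s_\alpha w=ws_{\alpha'}$, the element $w$ gives a bijection between these two sets.
\end{proof}

A \emph{descent} of $z\in\Phi^+$ is a sequence of positive roots $z=z_0,z_1,\dots,z_l$ of strictly decreasing height, with $z_t=s_{i_t}z_{t-1}$ and $z_l$ simple. One is obtained by choosing at each stage any $i_t$ with $(z_{t-1},e_{i_t})>0$. Put
\[
\beta_t=s_{i_1}\cdots s_{i_{t-1}}e_{i_t}\qquad(1\le t\le l).
\]
Since $N(e_j)=\{e_j\}$, Lemma~\ref{lem:parabolic} applied with $C=\{i_t\}$ gives
\begin{equation}\label{eq:descent}
N(z)=\{\beta_1,\dots,\beta_l,\ z,\ \beta_l^*,\dots,\beta_1^*\},\qquad\text{without repetitions.}
\end{equation}

Next let $r_0,r_1\in\Phi$ satisfy $\eu{r_1}{r_0}=0$ and $c=\eu{r_0}{r_1}>0$. Their \emph{string} is the sequence $(r_j)_{j\in\Z}$ defined by
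\begin{equation}\label{eq:string}
r_{j-1}+r_{j+1}=m_jr_j,\qquad m_j=\begin{cases}c/d_{r_0}&j\text{ even,}\\c/d_{r_1}&j\text{ odd.}\end{cases}
\end{equation}
For a path algebra all $m_j$ equal $c$. By induction, $r_{j+1}=-s_{r_j}r_{j-1}$, $\eu{r_{j+1}}{r_j}=0$ and $\eu{r_j}{r_{j+1}}=c$ for all $j$. Moreover $s_{r_j}r_{j-i}=-r_{j+i}$, since both sides satisfy the same recurrence in $i$ and agree for $i=0,1$. Therefore, for each $j$, the set $\Psi=\{\pm r_i\mid i\in\Z\}$ is the orbit of $\{r_j,r_{j+1}\}$ under $\langle s_{r_j},s_{r_{j+1}}\rangle$. The string \emph{changes sign at} $j$ if $r_j$ and $r_{j+1}$ have opposite signs.

\begin{lem}\label{lem:ranktwo}
Let $x,y,z\in\Phi^+$ satisfy $\eu xy=0$ and $z=ux+vy$ with integers $u,v\ge1$. Then there is $b\in N(z)\cap(\Z x+\Z y)$ with $\eu zb=0$ such that the string of $(r_0,r_1)=(b,z)$ changes sign, and $(|r_j|,|r_{j+1}|)=(y,x)$ whenever it changes sign at $j$.
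\end{lem}

\begin{proof}
Put $c=-\eu yx$, $p=c/d_x$ and $q=c/d_y$. By \eqref{eq:div}, $p$ and $q$ are integers, and $\eu xz=ud_x$ and $\eu zy=vd_y$ are both at least $d_z$. From $d_z=u^2d_x+v^2d_y-uvc$ we get $c>0$ and
\begin{equation}\label{eq:vieta}
pv-u=\frac{v^2d_y-d_z}{ud_x}\ge0,\qquad qu-v=\frac{u^2d_x-d_z}{vd_y}\ge0 .
\end{equation}
So $s_xz=(pv-u)x+vy$ and $s_yz=ux+(qu-v)y$ have nonnegative coefficients. As $(z,z)>0$, one of them has a smaller coefficient sum than $z$. We repeat this until a coefficient vanishes, and arrive at $x$ or $y$. Thus $z$ lies in the set $\Psi$ of the string of $(y,-x)$.

Shift this string, and negate it if necessary, so that $r_1=z$. It still changes sign. Put $b=r_0$. The equations $\eu zb=0$ and $\eu bz=c$ determine $b$ in the plane of $x$ and $y$, and solving them gives
\[
d_z\,b=vd_y\,x+(pv-u)d_x\,y,\qquad -d_z\,s_zb=(qu-v)d_y\,x+ud_x\,y .
\]
Hence $b\in N(z)$ by \eqref{eq:vieta}.

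At any sign change, $(y',x')=(|r_j|,|r_{j+1}|)$ satisfies $\eu{x'}{y'}=0$ and $\eu{y'}{x'}=-c$. Then $\Psi$ is a rank two root system with simple roots $x',y'$, so $x',y'$ span the extremal rays of the cone generated by $\Psi\cap\Phi^+$. The same holds for $x,y$. So $\{x',y'\}=\{x,y\}$, and the Euler form fixes the order.
\end{proof}

\section{Hereditary algebras. Representations of quivers}

A sequence $E=(E_1,\dots,E_r)$ of exceptional modules is \emph{exceptional} if $\Hom(E_j,E_i)=\Ext^1(E_j,E_i)=0$ for $i<j$, and \emph{complete} if also $r=n$. Let $\mathcal C(E)$ be the smallest full subcategory containing $E$ and closed under kernels, cokernels and extensions. Let $E^\perp$ consist of the $M$ with $\Hom(E_i,M)=\Ext^1(E_i,M)=0$ for all $i$, and define ${}^\perp E$ dually. The next two lemmas collect known results.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[i)] \textup{\cite{HR}} If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then a nonzero map $X\to Y$ is injective or surjective.
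\item[ii)] \textup{\cite{GL,CBExc,RingelBraid}} An exceptional sequence $E$ of length $r$ extends to a complete one $(E',E)$, and then $\mathcal C(E')=E^\perp$ and $\mathcal C(E)={}^\perp E'$. The category $\mathcal C(E)$ is equivalent to the module category of a hereditary algebra with $r$ simple modules.
\item[iii)] \textup{\cite{CBExc,RingelBraid}} An exceptional module is determined by its dimension vector, which is a real root. The \emph{mutations}, which replace adjacent dimension vectors $(x,y)$ by $(y,|s_yx|)$ or by $(|s_xy|,x)$, act transitively on the complete exceptional sequences.
\item[iv)] \textup{\cite{IS}, \cite[Sections 3 and 4]{HK}} Roots $x_1,\dots,x_n\in\Phi^+$ are the dimension vectors of a complete exceptional sequence if and only if they form a basis of $\Z^n$ and $\eu{x_j}{x_i}=0$ for $i<j$.
\end{enumerate}
\end{lem}

For an acyclic quiver $Q$, a $\C Q$-module with endomorphism ring $\C$ is a \emph{brick}, and its dimension vector is a \emph{Schur root}. A brick is exceptional exactly when its dimension vector is a real root.

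\begin{lem}\label{lem:kac}
Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item[i)] \textup{\cite{Kac}} The dimension vectors of indecomposable $\C Q$-modules are the positive roots.
\item[ii)] \textup{\cite{Kac}} Every dimension vector is a sum $\alpha_1+\dots+\alpha_r$ of dimension vectors of bricks $M_j$ with $\Ext^1(M_i,M_j)=0$ for $i\ne j$. This \emph{canonical decomposition} is unique up to the order of the $\alpha_j$.
\item[iii)] \textup{\cite[Theorem 3.8]{Schofield}} A Schur root $\alpha$ with $(\alpha,\alpha)=0$ is indivisible.
\end{enumerate}
\end{lem}

Let $\overline Q$ be obtained from $Q$ by adding a reverse arrow $\bar a$ for every arrow $a$. Put $\bar{\bar a}=a$, and put $\sg(a)=1$, $\sg(\bar a)=-1$ for $a$ in $Q$. Let $\lambda$ be a complex linear form on dimension vectors. A module over the \emph{deformed preprojective algebra} $\Pi^\lambda$ is a complex representation $M$ of $\overline Q$ with $\sum_{h(a)=i}\sg(a)M_aM_{\bar a}=\lambda(e_i)\operatorname{id}$ for all $i$. Here $h(a)$ and $t(a)$ denote head and tail.

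\begin{lem}[Crawley-Boevey]\label{lem:pi}
\begin{enumerate}
\item[i)] Every $\Pi^\lambda$-module $M$ satisfies $\lambda(\dimz M)=0$.
\item[ii)] An indecomposable $\C Q$-module $M$ with $\lambda(\dimz M)=0$ extends to a $\Pi^\lambda$-module.
\item[iii)] $\dim\Hom_{\Pi^\lambda}(M,L)+\dim\Hom_{\Pi^\lambda}(L,M)\ge(\dimz M,\dimz L)$ for all $\Pi^\lambda$-modules $M,L$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), add the traces of the relations. Part ii) is contained in \cite[Theorem 3.3]{CBMoment}. Part iii) is proved as in \cite[Lemma 1]{CBKlein}, with the complex
\[
\bigoplus_i\Hom_\C(M_i,L_i)\to\bigoplus_{a\in\overline Q}\Hom_\C(M_{t(a)},L_{h(a)})\to\bigoplus_i\Hom_\C(M_i,L_i)
\]
whose maps are $f\mapsto(L_af_{t(a)}-f_{h(a)}M_a)_a$ and $\xi\mapsto\bigl(\sum_{h(a)=i}\sg(a)(L_a\xi_{\bar a}+\xi_aM_{\bar a})\bigr)_i$. The first map has kernel $\Hom_{\Pi^\lambda}(M,L)$. The trace pairing makes the cokernel of the second dual to $\Hom_{\Pi^\lambda}(L,M)$. The Euler characteristic is $(\dimz M,\dimz L)$.
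\end{proof}

\begin{lem}\label{lem:stable}
Let $M$ be an exceptional $\C Q$-module of dimension vector $\alpha$. Suppose $\lambda(\alpha)=0$ and $\lambda(\dimz U)\ne0$ for every submodule $0\ne U\subsetneq M$. Then $s_\alpha$ permutes the positive real roots $\beta\ne\alpha$ with $\lambda(\beta)=0$.
\end{lem}

\begin{proof}
Take an indecomposable $B$ of dimension vector $\beta$, and extend $M$ and $B$ to $\Pi^\lambda$-modules. Then $M$ is simple by Lemma~\ref{lem:pi} i). Put $p=\dim\Hom_{\Pi^\lambda}(M,B)$ and $p'=\dim\Hom_{\Pi^\lambda}(B,M)$. There are an injection $pM\to B$ and a surjection $B\to p'M$. Their composite is zero, as otherwise $M$ would be a direct summand of $B$. Hence $\beta\ge(p+p')\alpha\ge(\alpha,\beta)\alpha$, so $s_\alpha\beta$ is positive.
\end{proof}

To apply these results to an arbitrary $\Lambda$, we unfold its Euler form. Let $\widetilde Q$ have vertices $(i,a)$, where $1\le i\le n$ and $a\in\Z/d_i$. For $i<j$ and $a\equiv b\pmod{\gcd(d_i,d_j)}$, draw $-\eu{e_i}{e_j}/\operatorname{lcm}(d_i,d_j)$ arrows $(i,a)\to(j,b)$. This quiver is acyclic and has an automorphism $g$ with $g(i,a)=(i,a+1)$. The map $\iota:e_i\mapsto\sum_ae_{(i,a)}$ identifies $\Z^n$ with the lattice of $g$-invariant vectors, and it preserves Euler forms. If $\Lambda=kQ$, then $\widetilde Q=Q$ and we take $g=1$.

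A \emph{block} is a $g$-orbit $O$ of positive real roots of $\widetilde Q$ that are pairwise orthogonal for $(-,-)$. Write its sum as $\iota x_O$, so that $d_{x_O}=\#O$. The product $s_O=\prod_{\alpha\in O}s_\alpha$ commutes with $g$, and it sends each block to a block or to the negative of one. Since $(\iota v,\alpha)=(v,x_O)/\#O$ for $\alpha\in O$, we have
\begin{equation}\label{eq:fold}
s_O\,\iota=\iota\,s_{x_O}.
\end{equation}

\begin{lem}\label{lem:unfold}
\begin{enumerate}
\item[i)] The vectors $x_O$ are precisely the elements of $\Phi^+$.
\item[ii)] The dimension vectors of a complete exceptional sequence of $\Lambda$-modules can be written as $x_{O_1},\dots,x_{O_n}$, where the concatenation of $O_1,\dots,O_n$ lists the dimension vectors of a complete exceptional sequence of $\C\widetilde Q$-modules.
\item[iii)] Let $O$ be a $g$-orbit of dimension vectors of exceptional $\C\widetilde Q$-modules with no extensions between them. Then $O$ is a block, and $x_O$ is the dimension vector of an exceptional $\Lambda$-module.
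\end{enumerate}
\end{lem}

\begin{proof}
i) The sets $V_i=\{e_{(i,a)}\mid a\in\Z/d_i\}$ are blocks with $x_{V_i}=e_i$. By \eqref{eq:fold}, every element of $\Phi^+$ is some $x_O$. Conversely, let $O$ be a block different from the $V_i$. As $d_{x_O}>0$, there is $i$ with $(x_O,e_i)>0$. Then $s_{V_i}O$ is a block of smaller height, and induction gives $x_O\in\Phi^+$.

ii) For the sequence of simple modules take $V_1,\dots,V_n$. Moving the members of a block $O$ past those of an adjacent block $O'$ by mutations replaces $O$ by $\pm s_{O'}O$. By \eqref{eq:fold} this lifts the corresponding mutation for $\Lambda$. Now use Lemma~\ref{lem:known} iii).

iii) The modules have equal length, so by Lemma~\ref{lem:known} i) there are no nonzero maps between distinct ones. Thus $O$ is a block and the modules form an exceptional sequence $E$. The dimension vectors of the simple objects of $E^\perp$, together with $O$, form a lattice basis permuted by $g$. The Ext-quiver of $E^\perp$ is acyclic and $g$ acts on it with finite order, so no path of positive length has both ends in the same orbit. Hence these orbits are blocks, and the quotient quiver is acyclic. The orbit sums form a basis of the invariant lattice. By i) they give, in a suitable order, a sequence $x_1,\dots,x_{n-1},x_O$ to which Lemma~\ref{lem:known} iv) applies.
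\end{proof}

\section{Schofield sequences}

The first step is a sign property of inversions.

\begin{prop}\label{prop:sign}
Let $\sigma_1,\dots,\sigma_{n-1},z$ be the dimension vectors of a complete exceptional sequence, and let $\beta\in N(z)$. Then the numbers $\eu\beta{\sigma_i}$ are all nonnegative or all nonpositive.
\end{prop}

\begin{proof}
Suppose not. Then $\beta\ne z$, and $\eu\beta\sigma=0$ for some $\sigma=\sum_ic_i\sigma_i$ with positive integers $c_i$. Lift the sequence to blocks $O_1,\dots,O_{n-1},O$ by Lemma~\ref{lem:unfold} ii). Let $T$ be the direct sum of the modules belonging to $O_1,\dots,O_{n-1}$, those of $O_i$ being taken $c_i$ times. The linear form $\lambda=\eu-{\dimz T}=\eu-{\iota\sigma}$ is $g$-invariant and vanishes on $O$.

Let $M$ be a module belonging to $O$ and let $U\subseteq M$. Since $\Ext^1(M,T)=0$ and the algebra is hereditary, $\Ext^1(U,T)=0$. If $\lambda(\dimz U)=0$, then also $\Hom(U,T)=0$. By Lemma~\ref{lem:known} ii), $U$ then lies in the category generated by the modules of $O$, which consists of their direct sums. These modules all have the length of $M$, so $U=0$ or $U=M$.

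Lemma~\ref{lem:stable} therefore applies to each $\alpha\in O$. As $s_\alpha$ fixes the other members of $O$, the product $s_O$ permutes the positive real roots in $\ker\lambda$ outside $O$. Write $\beta=x_{O'}$. The block $O'$ is disjoint from $O$, and it lies in $\ker\lambda$ because $\lambda$ is $g$-invariant and $\lambda(\iota\beta)=0$. So $\iota s_z\beta=s_O\iota\beta$ is positive, contrary to $\beta\in N(z)$.
\end{proof}

\begin{prop}\label{prop:inequality}
Let $Z$ be exceptional with $s(Z)=n$, and put $z=\dimz Z$. Let $B_1,\dots,B_{n-1}$ be the indecomposable projective objects of $Z^\perp$, with dimension vectors $b_i$. Then
\[
\{\beta\in N(z)\mid\eu z\beta=0\}=\{b_1,\dots,b_{n-1}\},
\]
and $\eu z\beta\eu\beta z\le0$ for all $\beta\in N(z)\setminus\{z\}$.
\end{prop}

\begin{proof}
We first show that $b_i\in N(z)$. Mutation turns $(B_i,Z)$ into an exceptional pair $(Z,C_i)$ with $\dimz C_i=|s_zb_i|$. As $\Hom(C_i,Z)=0$ and $s(Z)=n$, the module $C_i$ is not projective. For every module $M$ we thus have the Auslander--Reiten formulas
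\[
\Hom(M,\tau C_i)\cong D\Ext^1(C_i,M),\qquad\Ext^1(M,\tau C_i)\cong D\Hom(C_i,M),
\]
where $D=\Hom_k(-,k)$. With $M=Z$ they give $\tau C_i\in Z^\perp$. With $M=B_i$ they then give $\Hom(C_i,B_i)=0$, so $\eu{\dimz C_i}{b_i}\le0$. But $\eu{s_zb_i}{b_i}=\eu{b_i}{b_i}>0$. Hence $s_zb_i$ is negative, that is, $b_i\in N(z)$ and $\dimz C_i=b_i^*$.

By \eqref{eq:star} we have $\eu{b_i}z>0$. So the Euler form is nonnegative on every ordered pair from $b_1,\dots,b_{n-1},z$. These vectors form a basis of $\Z^n$, since in a suitable order they belong to a complete exceptional sequence.

Let $\beta\in N(z)\setminus\{z\}$ and write $\beta=\sum_ia_ib_i+az$ with integer coefficients. Not all $a_i$ vanish, and $\eu z\beta=ad_z$. If $\sigma_i$ is the dimension vector of the simple top of $B_i$ in $Z^\perp$, then $\eu\beta{\sigma_i}=a_id_{\sigma_i}$. The simple objects of $Z^\perp$, suitably ordered and followed by $Z$, form a complete exceptional sequence. By Proposition~\ref{prop:sign}, the $a_i$ are all nonnegative or all nonpositive.

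Suppose they are nonnegative. If $a<0$, then $\eu z\beta<0<\eu\beta z$, because $(z,\beta)>0$. If $a\ge0$, write $\beta=v_1+\dots+v_r$ with each $v_j$ in the basis. Each $\eu\beta{v_j}$ is positive, hence at least $d_\beta$ by \eqref{eq:div}. Their sum is $d_\beta$, so $r=1$ and $\beta$ is one of the $b_i$.

If the $a_i$ are nonpositive, the same argument applies to $\beta^*$. By \eqref{eq:star}, either $\eu\beta z<0<\eu z\beta$, or $\beta=b_i^*$ for some $i$ and $\eu\beta z=0<\eu z\beta$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:converse}
If $z\in\Phi^+$ is not the dimension vector of an exceptional module, then some $\beta\in\Phi^+\setminus\{z\}$ satisfies $\beta\le z$, $\eu z\beta>0$ and $\eu\beta z>0$.
\end{prop}

\begin{proof}
Let $\iota z=\alpha_1+\dots+\alpha_r$ be the canonical decomposition for $\widetilde Q$. By uniqueness, $g$ permutes its terms. Since $(\iota z,\iota z)>0$, some term is a real root. Lemma~\ref{lem:unfold} iii) applies to its orbit $O$, so $\beta=x_O$ is the dimension vector of an exceptional $\Lambda$-module. Thus $\beta\le z$ and $\beta\ne z$. As $\eu{\alpha_i}{\alpha_j}\ge0$ for $i\ne j$, both $\eu z\beta$ and $\eu\beta z$ are at least $\#O$.
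\end{proof}

\begin{thm}\label{thm:main}
Let $\Lambda$ be a finite dimensional hereditary algebra and $z$ a positive real root. Let $\beta_1,\dots,\beta_l$ be the roots given by any descent of $z$.
\begin{enumerate}
\item[i)] There is an exceptional module $Z$ with $\dimz Z=z$ if and only if
\[
\eu z{\beta_t}\,\eu{\beta_t}z\le0\qquad\text{for }1\le t\le l.
\]
\end{enumerate}
Suppose that this is the case.
\begin{enumerate}
\item[ii)] Equality holds for exactly $s(Z)-1$ indices $t$. For such an index put $b=\beta_t$ if $\eu z{\beta_t}=0$, and $b=-s_z\beta_t$ if $\eu{\beta_t}z=0$. The string \eqref{eq:string} of $(r_0,r_1)=(b,z)$ changes sign at some $j$, and for any such $j$ the equations
\[
\dimz Y=|r_j|,\qquad\dimz X=|r_{j+1}|
\]
define the same Schofield pair $(Y,X)$ of $Z$. Every Schofield pair of $Z$ arises from exactly one index $t$.
\item[iii)] Let $z=ux+vy$, with $x,y$ positive real roots and $u,v$ positive integers. There is a Schofield sequence $0\to uX\to Z\to vY\to0$ with $\dimz X=x$ and $\dimz Y=y$ if and only if $\eu xy=0$.
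\end{enumerate}
\end{thm}

\begin{proof}
All roots and modules in the statement are supported in $\supp z$. The modules supported there form the module category of a hereditary algebra, with the restricted Euler form. So we may assume that $z$ has full support.

By \eqref{eq:star}, the product $\eu z\beta\eu\beta z$ takes the same value at $\beta$ and $\beta^*$, and its two factors never vanish together. Part i) and the count in ii) therefore follow from \eqref{eq:descent} and Propositions~\ref{prop:inequality} and~\ref{prop:converse}. We also see that the roots $b$ in ii) are $b_1,\dots,b_{n-1}$, each occurring once.

The category $\mathcal C(B_i,Z)=\mathcal C(Z,C_i)$ has two simple objects $Y_i,X_i$, where we take $X_i$ projective in this category. So there is an exact sequence $0\to uX_i\to Z\to vY_i\to0$. Both $b_i$ and $b_i^*$ are nonnegative combinations of $\dimz X_i$ and $\dimz Y_i$. Their sum is a multiple of $z$, while $b_i$ is not. This forces $u,v\ge1$, so $(Y_i,X_i)$ is a Schofield pair. Its dimension vectors span the plane $\Q b_i+\Q z$, which contains no other $b_j$.

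Now let $x,y$ be as in iii), with $\eu xy=0$. By Lemma~\ref{lem:ranktwo} and Proposition~\ref{prop:inequality}, there is some $b_i$ in their plane such that the string of $(b_i,z)$ changes sign and yields $(y,x)$ at every sign change. Applied to the pair $(Y_i,X_i)$, this shows that the string of $(b_i,z)$ yields $(\dimz Y_i,\dimz X_i)$. Consequently every such $(y,x)$ is one of the $n-1$ distinct pairs $(\dimz Y_i,\dimz X_i)$. Every Schofield pair satisfies $\eu{\dimz X}{\dimz Y}=0$, so ii) and iii) follow.
\end{proof}

\section{Schur roots}

For quivers, Theorem~\ref{thm:main} i) extends to imaginary roots.

\begin{prop}\label{prop:imaginary}
Let $\alpha$ be an imaginary Schur root of an acyclic quiver $Q$. Then $\eu\alpha\beta\eu\beta\alpha\le0$ for all $\beta\in N(\alpha)$.
\end{prop}

\begin{proof}
Let $M$ be a brick of dimension vector $\alpha$ and $B$ an indecomposable of dimension vector $\beta$. Choose a complex linear form $\lambda$ whose kernel in $\Q^n$ is the plane $P=\Q\alpha+\Q\beta$, and extend $M$ and $B$ to $\Pi^\lambda$-modules. By Lemma~\ref{lem:pi}, all $\Pi^\lambda$-modules have dimension vector in $P$, and the dimension vectors $\nu,\nu'$ of nonisomorphic simple $\Pi^\lambda$-modules satisfy $(\nu,\nu')\le0$.

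As $(\alpha,\beta)>0$, some composition factor $L$ of $B$, of dimension vector $\nu$, has $(\alpha,\nu)>0$. By Lemma~\ref{lem:pi} iii), $L$ is a submodule or a factor module of $M$. Write $\alpha=m\nu+\rho$, where $\rho\ge0$ is the sum of the dimension vectors of the composition factors of $M$ not isomorphic to $L$. Then $(\nu,\rho)\le0$, so $(\nu,\nu)>0$. Since $(\alpha,\alpha)\le0$, the vectors $\nu,\rho$ form a basis of $P$.

Let $\nu'=p\nu+q\rho$ be the dimension vector of a simple $\Pi^\lambda$-module not isomorphic to $L$. If $q<0$, then $p(\nu,\nu)=(\nu,\nu')-q(\nu,\rho)\le0$, which gives the contradiction $\nu'\le0$. So $q\ge0$. Summing over the composition factors of $B$ and substituting $\rho=\alpha-m\nu$, we get $\beta=p'\nu+q'\alpha$ with $q'\ge0$. From $(\alpha,\beta)>0$ it follows that $p'>0$.

Since $\rho\ne0$, the module $L$ is smaller than $M$. If $L$ is a submodule of the brick $M$, then $\Hom_{\C Q}(M,L)=0$. Hence $\eu\alpha\nu\le0$ and $\eu\alpha\beta=p'\eu\alpha\nu+q'\eu\alpha\alpha\le0$. If $L$ is a factor module, then dually $\eu\beta\alpha\le0$. The sum of $\eu\alpha\beta$ and $\eu\beta\alpha$ is positive, so their product is nonpositive.
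\end{proof}

\begin{thm}\label{thm:schur}
A positive root $\alpha$ of an acyclic quiver is a Schur root if and only if both of the following hold:
\begin{enumerate}
\item[i)] no positive real root $\beta\ne\alpha$ with $\beta\le\alpha$ satisfies $\eu\alpha\beta>0$ and $\eu\beta\alpha>0$;
\item[ii)] if $(\alpha,\alpha)=0$, then $\alpha$ is indivisible.
\end{enumerate}
The statement remains true if in i) the root $\beta$ ranges over $N(\alpha)\setminus\{\alpha\}$ instead.
\end{thm}

\begin{proof}
A root violating i) lies in $N(\alpha)\setminus\{\alpha\}$. Necessity of the conditions, in both forms, follows from Theorem~\ref{thm:main} i), Proposition~\ref{prop:imaginary} and Lemma~\ref{lem:kac} iii).

Suppose that i) holds and that $\alpha$ is not a Schur root. Its canonical decomposition $\alpha_1+\dots+\alpha_r$ has $r\ge2$. A real term would violate i), so all terms are imaginary. For $i\ne j$ the number $(\alpha_i,\alpha_j)$ is then both nonnegative and nonpositive, hence zero. Choose $w\in W$ with $\gamma=w\alpha_1\in F$. For $j\ge2$ we get $(\gamma,e_i)=0$ for all $i\in\supp w\alpha_j$. On the other hand, $(\gamma,e_i)<0$ if $i$ lies outside $\supp\gamma$ and is adjacent to it. As $\supp w\alpha$ is connected, it equals $\supp\gamma$.

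Let $J=\supp w\alpha_2$, and let $\gamma_J$ be the restriction of $\gamma$ to $J$. Then $(\gamma_J,e_i)\ge(\gamma,e_i)=0$ for $i\in J$. Since $J$ is connected and supports an imaginary root, \cite[Theorem 4.3]{KacBook} shows that $J$ is of affine type and that all these inequalities are equalities. So no vertex of $\supp\gamma\setminus J$ is adjacent to $J$, and $J=\supp\gamma$. All $w\alpha_j$ are thus multiples of the minimal imaginary root of $J$, and ii) fails.
\end{proof}

\section{The procedure}

Theorem~\ref{thm:main} gives the following procedure for a positive real root $z$.

\begin{description}
\item[Step 1.] Perform any descent of $z$ and record $\beta_1,\dots,\beta_l$.
\item[Step 2.] Compute $\eu z{\beta_t}$ and $\eu{\beta_t}z$. If both are positive for some $t$, there is no exceptional module of dimension vector $z$.
\item[Step 3.] Otherwise, for each $t$ at which one of them vanishes, follow the string to a sign change and read off $(y,x)$.
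\item[Step 4.] The multiplicities are $u=\eu xz/d_x$ and $v=\eu zy/d_y$.
\end{description}

The number $l$ is less than the height of $z$, but already for the Kronecker quiver it is exponential in the binary length of $z$. We show that the reflections can be grouped into few rounds, each taking place in a product of finite and affine Weyl groups. From now on, \emph{polynomial} refers to the binary length of the input, which consists of the matrix $(\eu{e_i}{e_j})$ and a vector. In particular $n$ is not fixed. Put $\varepsilon=1/2000$.

\begin{lem}\label{lem:gap}
For $\alpha\in\mathbb N^n$ let $C(\alpha)=\{i\in\supp\alpha\mid(\alpha,e_i)\ge-\varepsilon d_i\alpha_i\}$, where $\alpha_i$ is the $i$-th coordinate of $\alpha$. Every connected component of $C(\alpha)$ is of finite or affine type.
\end{lem}

\begin{proof}
Let $x$ be a real vector supported in $C=C(\alpha)$. From $2x_ix_j\le x_i^2\alpha_j/\alpha_i+x_j^2\alpha_i/\alpha_j$ we get
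\[
(x,x)\ge\sum_{i\in C}\frac{x_i^2}{\alpha_i}\sum_{j\in C}(e_i,e_j)\alpha_j\ge\sum_{i\in C}\frac{x_i^2}{\alpha_i}(e_i,\alpha)\ge-\varepsilon\sum_{i\in C}d_ix_i^2 .
\]
Suppose the form is not positive semidefinite on $C$, and let $H\subseteq C$ be minimal with this property. Then $H$ is of hyperbolic type, so it has at most $10$ vertices \cite{Hyp}. The integer matrix $(a_{ij})_{i,j\in H}$ has real eigenvalues, all at least $-\varepsilon$, and one of them is negative. Its trace is at most $20$, so the positive eigenvalues have sum at most $20+10\varepsilon$. Since $\xi\le\exp(\xi/\mathrm e)$ for $\xi>0$, their product is less than $1600$. The product of all nonzero eigenvalues therefore has absolute value less than $1600\varepsilon<1$. But up to sign it is a nonzero coefficient of the characteristic polynomial, a contradiction.
\end{proof}

We recall the shape of these root systems \cite[Chapter 6]{KacBook}. If $K$ is connected of finite type, then $\Phi_K^+$ has $O(n^2)$ elements. If $K$ is of affine type, let $\eta$ be six times its minimal positive imaginary root. The coordinates of $\eta$ are at most $36$, and $\Phi_K+\eta=\Phi_K$ by \cite[Proposition 6.3]{KacBook}. So $\Phi_K^+$ is the union of the progressions $\rho+\mathbb N\eta$, where $\rho$ runs over the $O(n^2)$ real roots between $0$ and $\eta$. In both cases the finite list is generated from the simple roots by height increasing reflections, in polynomial time.

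\begin{lem}\label{lem:affine}
Let $K$ be connected of finite or affine type and let $\alpha\in\Z^n$. In the affine case assume $(\alpha,\eta)<0$. One can compute in polynomial time the matrix of some $w\in W_K$ with $(w\alpha,e_i)\le0$ for all $i\in K$.
\end{lem}

\begin{proof}
Applying $s_i$ with $i\in K$ and $(\alpha,e_i)>0$ lowers the size of $\{\beta\in\Phi_K^+\mid(\alpha,\beta)>0\}$ by one. It is therefore enough to make this size polynomial in $n$. In finite type there is nothing to do.

In affine type put $\ell=-(\alpha,\eta)>0$, fix $o\in K$, and let $K'=K\setminus\{o\}$, which is of finite type. For $i\in K'$, the element $T_i=s_is_{e_i+\eta}$ of $W_K$ fixes $\eta$ and satisfies
\[
T_iv\equiv v+\frac{(v,\eta)}{d_i}\,e_i\pmod{\Q\eta}.
\]
Hence $(T_i-1)^3=0$, and any integer power of $T_i$ is given by three terms of the binomial expansion. Solve the nonsingular system $\ell\sum_{i\in K'}c_ia_{ij}=(\alpha,e_j)$, $j\in K'$, over $\Q$, and put $\alpha^\circ=\prod_iT_i^{\lfloor c_i\rfloor}\alpha$. For $j\in K'$ we get
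\[
|(\alpha^\circ,e_j)|=\ell\,\Bigl|\sum_{i\in K'}(c_i-\lfloor c_i\rfloor)a_{ij}\Bigr|\le3n\ell .
\]
From $(\alpha^\circ,\eta)=-\ell$ we also get $(\alpha^\circ,e_o)=O(n^2\ell)$. So $(\alpha^\circ,\rho+t\eta)=(\alpha^\circ,\rho)-t\ell$ is positive for only $O(n^2)$ values $t\ge0$ in each progression.
\end{proof}

\begin{prop}\label{prop:fast}
One can decide in polynomial time whether a nonzero $\alpha\in\mathbb N^n$ is a root. If it is, one can compute $N(\alpha)$ in polynomial time as a union of finite arithmetic progressions, each given by its first term, difference and length.
\end{prop}

\begin{proof}
Repeat the following round, starting from the given vector.
\begin{enumerate}
\item[a)] If $\alpha$ has a negative coordinate or disconnected support, stop: it is not a root. If $\alpha\in F$, stop: it is an imaginary root and $N(\alpha)=\emptyset$.
\item[b)] Put $C=C(\alpha)$. If $C=\supp\alpha$, then $C$ is of finite or affine type. As $\alpha\notin F$, it is a root exactly when it lies in $\Phi_C^+$. In that case $N(\alpha)$ is cut out of $\Phi_C^+$ by the linear inequalities $s_\alpha\beta\le0$. Stop.
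\item[c)] Otherwise each component of $C$ has a neighbour in $\supp\alpha\setminus C$, so $(\alpha,\eta)<0$ for each affine component. Apply Lemma~\ref{lem:affine} to each component to get $\alpha=w\alpha'$, with $w\in W_C$ and $(\alpha',e_i)\le0$ for $i\in C$. Record $w$ and $I=\{\beta\in\Phi_C^+\mid(\alpha,\beta)>0\}$, and replace $\alpha$ by $\alpha'$.
\end{enumerate}
In c) we have $\alpha'\le\alpha$. Indeed, if $w'\in W_C$, $i\in C$ and $s_iw'$ is longer than $w'$, then $w'^{-1}e_i\in\Phi_C^+$. So $(w'\alpha',e_i)\le0$ and $s_iw'\alpha'\ge w'\alpha'$, and we use induction on the length.

Suppose the next round does not stop at a). Then $\alpha'\ge0$ and $(\alpha',e_i)>0$ for some $i$. This $i$ lies in $\supp\alpha\setminus C$, so $\alpha_i'=\alpha_i$ and
\[
\sum_{j\ne i}|a_{ij}|\alpha_j'<2\alpha_i,\qquad\sum_{j\ne i}|a_{ij}|\alpha_j>(2+\varepsilon)\alpha_i .
\]
Hence $\alpha_j'<\frac2{2+\varepsilon}\alpha_j$ for some $j$. As coordinates never increase, the number of rounds is $O\bigl(\sum_j\log(1+\alpha_j)\bigr)$ for the initial $\alpha$.

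Every vector that passes a) is bounded by the initial one. So each round takes polynomial time, and the products of the recorded matrices have polynomial size. Each set $I$, and the set found in b), is a union of polynomially many progressions, because linear inequalities cut an interval out of a progression. Lemma~\ref{lem:parabolic} assembles the inversions of the initial vector from linear images of these sets.
\end{proof}

\begin{thm}\label{thm:time}
There is a deterministic polynomial time algorithm which, given the Euler form of a finite dimensional hereditary algebra and a vector $z\in\mathbb N^n$, both in binary, decides whether $z$ is the dimension vector of an exceptional module. If so, it lists $\dimz X$, $\dimz Y$, $u$ and $v$ for all Schofield sequences of this module. For acyclic quivers, one can also decide in polynomial time whether $z$ is a Schur root.
\end{thm}

\begin{proof}
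Apply Proposition~\ref{prop:fast}. Along each progression, $\eu z\beta$ and $\eu\beta z$ are affine functions of the index. So the conditions of Theorems~\ref{thm:main} i) and~\ref{thm:schur} are checked by solving linear inequalities in one integer variable. In the exceptional case the roots $b\in N(z)$ with $\eu zb=0$, of which there are fewer than $n$, are found in the same way.

It remains to find a sign change in the string of $(b,z)$. With $\mu=m_0m_1$ we have $r_{i+2}+r_{i-2}=(\mu-2)r_i$. If $\mu\le3$, the string has period at most $12$. If $\mu=4$, its even terms and its odd terms form arithmetic progressions, and a sign change is located by division. Let $\mu\ge5$, let $h_i$ be the height of $r_i$, and let the string change sign at $j$, say $h_j<0<h_{j+1}$. By \eqref{eq:string}, also $h_{j-1}<0<h_{j+2}$. Induction gives $h_{i+2}\ge2h_i$ for $i>j$ and $|h_{i-2}|\ge2|h_i|$ for $i\le j$. So $|j|=O(1+\log|h_1|)$, and it suffices to compute that many terms in both directions.
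\end{proof}

\section{Appendix}

\subsection*{A wild example}

Take the quiver $1\rightrightarrows2\rightrightarrows3$ and $z=(3,2,4)$. One descent is the following.
\[
\begin{array}{c|c|c|c|r|r}
t&i_t&z_t&\beta_t&\eu z{\beta_t}&\eu{\beta_t}z\\\hline
1&1&(1,2,4)&(1,0,0)&3&-1\\
2&3&(1,2,0)&(0,0,1)&0&4\\
3&2&(1,0,0)&(2,1,2)&2&0
\end{array}
\]
No product is positive, so $z$ belongs to an exceptional module. For $t=2$ we have $b=(0,0,1)$, $c=4$ and $r_{-1}=-(3,2,0)$. For $t=3$ we have $b=(4,3,6)$ and $c=2$, and the string continues with $r_2=(2,1,2)$, $r_3=(1,0,0)$, $r_4=-(0,1,2)$. In terms of dimension vectors, the two Schofield sequences are
\[
0\to4\,(0,0,1)\to z\to(3,2,0)\to0,\qquad0\to2\,(0,1,2)\to z\to3\,(1,0,0)\to0 .
\]
The real root $z'=(2,7,2)$ is rejected at the first step, since $\eu{z'}{e_2}=\eu{e_2}{z'}=3$.

\subsection*{The root hypothesis is needed}

In Theorem~\ref{thm:main} iii), positive real roots cannot be replaced by positive vectors with $\eu xx=\eu yy=1$. For the quiver $2\leftleftarrows1\to3\rightrightarrows4$, the projective module at the vertex $1$ has dimension vector
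\[
(1,2,1,2)=x+y,\qquad x=(0,1,1,1),\quad y=(1,1,0,1).
\]
Here $\eu xx=\eu yy=1$ and $\eu xy=0$. But $x$ has disconnected support, so it is not the dimension vector of an indecomposable module.

\begin{thebibliography}{99}
\bibitem{Hyp} L. Carbone, S. Chung, L. Cobbs, R. McRae, D. Nandi, Y. Naqvi, D. Penta, \emph{Classification of hyperbolic Dynkin diagrams, root lengths and Weyl group orbits}, J. Phys. A 43 (2010), 155209.
\bibitem{CBExc} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14 (1993), 117--124.
\bibitem{CBKlein} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000), 1027--1037.
\bibitem{CBMoment} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.
\bibitem{DST} W. Dana, D. E. Speyer, H. Thomas, \emph{Shard modules}, arXiv:2303.16332.
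\bibitem{DW} H. Derksen, J. Weyman, \emph{On the canonical decomposition of quiver representations}, Compositio Math. 133 (2002), 245--265.
\bibitem{GL} W. Geigle, H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.
\bibitem{HR} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.
\bibitem{HuberyFold} A. Hubery, \emph{Quiver representations respecting a quiver automorphism: a generalisation of a theorem of Kac}, J. London Math. Soc. 69 (2004), 79--96.
\bibitem{HuberyCluster} A. Hubery, \emph{The cluster complex of an hereditary artin algebra}, arXiv:0812.1475.
\bibitem{HK} A. Hubery, H. Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. 18 (2016), 2273--2313; arXiv:1310.1907.
\bibitem{IS} K. Igusa, R. Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra 323 (2010), 2183--2202.
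\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, I: Invent. Math. 56 (1980), 57--92; II: J. Algebra 78 (1982), 141--162.
\bibitem{KacBook} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{LeBruyn} L. Le Bruyn, \emph{Counterexamples to the Kac conjecture on Schur roots}, Bull. Sci. Math. 110 (1986).
\bibitem{RingelBraid} C. M. Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.
\bibitem{RingelExc} C. M. Ringel, \emph{Exceptional objects in hereditary categories}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a 4 (1996), 150--158.
\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.
\bibitem{SS} Cs. Sz\'ant\'o, I. Sz\"oll\H{o}si, \emph{Schofield sequences in the Euclidean case}, arXiv:1912.07731.
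\end{thebibliography}

\end{document}
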